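\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bc}{\bar c}
\newcommand{\bE}{\bar E}
\newcommand{\bb}{\bar b}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\init}{\mathrm{in}}

\begin{document}
\title{Nonlinear stability of isotachophoretic trains of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the travelling waves by which isotachophoresis separates ions. The model is the Poisson--Nernst--Planck system on the line at constant current, with one counter-ion and any number of ions of the opposite sign. We show that any prescribed amounts of sample ions form a unique travelling train, and that every train is nonlinearly stable, with exponential convergence in a weighted norm. There is no smallness condition on the amplitude, the current or the Debye length, and the electroneutral model is included. The main difficulty is the repulsion between different species of the same sign. We prove that the electric field decreases along the train, and that this monotonicity turns the electrostatic part of the linearized dissipation into a sum of squares.
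\end{abstract}

\maketitle

\section{Introduction}

In isotachophoresis, a sample of ions is placed in a capillary between a fast ion, the \emph{leader}, and a slow one, the \emph{terminator}, and an electric current is applied. The sample is observed to settle into a train of zones, ordered by mobility, which then travels without changing shape. The theory of this phenomenon goes back to Kohlrausch \cite{Ko}; see \cite{RS} for a review of its many uses. Our purpose is to prove that such trains exist, are unique, and are stable.

Consider $N\ge2$ cations with concentrations $c_1,\dots,c_N$ and valences $z_i>0$, and one counter-ion with concentration $c_0$ and valence $z_0=-\zeta<0$. They evolve, together with the electric field $E$, according to
\begin{subequations}\label{model}
\begin{align}
&\partial_t c_i+\partial_xF_i=0\,,\qquad F_i=-D_i\left(\partial_xc_i-z_ic_iE\right),\qquad 0\le i\le N\,,\label{NP}\\
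&\eps\,\partial_xE=\sum_{i=0}^Nz_ic_i\,,\qquad \eps\,\partial_tE+\sum_{i=0}^Nz_iF_i=I\,,\label{PA}
\end{align}
\end{subequations}
for $x\in\R$. Here $D_i>0$ are the diffusivities, $I>0$ is the imposed current, and $\eps\ge0$ is the squared Debye length. For $\eps=0$ this is the electroneutral model, in which the second relation in \eqref{PA} determines $E$. We write $a_i=1/D_i$, and we assume that the mobilities $\mu_i=|z_i|D_i$ satisfy
\[
\mu_1>\mu_N\,,\qquad \mu_1>\mu_i>\mu_N\quad\text{for }1<i<N\,.
\]
Species $1$ is the leader, species $N$ is the terminator, and the others are the \emph{analytes}.

Given the charge concentration $Q>0$ of the leading electrolyte, set
\begin{equation}\label{Kohl}
s=\frac{\mu_1I}{(\mu_0+\mu_1)Q}\,,\qquad E_i=\frac{s}{\mu_i}\,,\qquad Q_i=\frac{\mu_iI}{(\mu_0+\mu_i)s}\qquad(1\le i\le N)\,.
\end{equation}
These are Kohlrausch's relations. Note that $Q_1=Q$ and that $E_1<E_i<E_N$ for each analyte. A \emph{train} is a smooth solution $(\bc,\bE)(y)$ of \eqref{model}, where $y=x-st$, such that all $\bc_i$ are positive and
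\begin{equation}\label{limits}
\bE\to E_k\,,\qquad z_k\bc_k\to Q_k\,,\qquad \zeta\bc_0\to Q_k\,,\qquad \bc_i\to0\quad(i\neq0,k)\,,
\end{equation}
with $k=1$ as $y\to+\infty$ and $k=N$ as $y\to-\infty$. Primes denote derivatives in $y$. Our first result classifies the trains and describes their shape.

\begin{proposition}\label{prop:train}
For all positive numbers $m_2,\dots,m_{N-1}$ there is a train with $\int\bc_i\,\rd y=m_i$ for $1<i<N$, and it is unique up to translation. Every train satisfies
\begin{equation}\label{mono}
\bE'(y)<0\quad\text{and}\quad\bc_0'(y)>0\qquad\text{for all }y\in\R\,.
\end{equation}
\end{proposition}

This is proved in Section~\ref{sec:shape}. Since $(\log\bc_i)'=z_i(\bE-E_i)$ for $i\ge1$, it follows that each analyte has a single peak, and that the peaks are ordered by mobility.

Trains thus form a family with $N-1$ parameters, namely the position and the masses of the analytes. To measure the distance to a train we use the norm
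\begin{equation}\label{norm}
\|u\|_\eta^2=\sum_{i=0}^N\int_\R\frac{u_i^2}{\bc_i}\,\omega\,\rd y\,,\qquad \omega(y)=e^{\eta y}\,,
\end{equation}
where $\eta>0$ is small. We denote by $\|\cdot\|_{C^k}$ the supremum norm of a function and of its derivatives up to order $k$. Initial data $(c^\init,E^\init)$ are called \emph{admissible} if $c^\init\ge0$, $\|c^\init\|_{C^2}<\infty$, the first relation in \eqref{PA} holds, and either $\eps>0$ and $E^\init(+\infty)=E_1$, or $\eps=0$ and the second relation in \eqref{PA} holds.

\begin{theorem}\label{thm:main}
Let $\eps\ge0$ and let $(\bc,\bE)$ be any train. For every sufficiently small $\eta>0$ there is a rate $\gamma>0$ with the following property. For every $\theta>0$ there is $\delta>0$ such that, if admissible data satisfy
\begin{equation}\label{small}
\|c^\init-\bc\|_{C^2}+\|E^\init-\bE\|_\infty+\|c^\init-\bc\|_\eta\le\delta\,,
\end{equation}
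then the classical solution of \eqref{model} is global and, in the frame $y=x-st$,
\begin{equation}\label{stab}
\|c(t)-\bc\|_\infty+\|E(t)-\bE\|_\infty\le\theta\qquad\text{for all }t\ge0\,.
\end{equation}
Moreover, there is a unique train $(c^\infty,E^\infty)$ such that
\begin{equation}\label{masses}
\int_\R(c_i^\init-c_i^\infty)\,\rd y=0\qquad\text{for }1\le i\le N-1\,,
\end{equation}
and for all $t\ge2$,
\begin{equation}\label{conv}
\|c(t)-c^\infty\|_\eta+\sup_{y\in\R}e^{\eta y/2}\Big(|c(t,y)-c^\infty(y)|+|E(t,y)-E^\infty(y)|\Big)\le\theta e^{-\gamma t}\,.
\end{equation}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item The number of species, the valences, the diffusivities, the current, the masses and $\eps$ are arbitrary. In particular, the jumps $E_N/E_1$ and $Q_1/Q_N$ may be as large as we like. The constants $\eta,\gamma,\delta$ depend on these data.
\item The perturbation need not have zero mass. The limit train, including its position, is read off from the initial data through \eqref{masses}.
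\item The perturbations of $c_0$ and $c_N$ need not decay as $y\to-\infty$. For instance, the terminating electrolyte may be prepared at a concentration slightly different from $Q_N$, and \eqref{conv} then shows that it adjusts to Kohlrausch's value behind the train. For such data, convergence cannot be uniform on $\R$.
\item For $\eps=0$, \eqref{model} is a system of $N$ conservation laws with a non-diagonal viscosity matrix. Its characteristic speeds are $0$ and $\mu_iE_1$ $(2\le i\le N)$ ahead of the train, and $0$ and $\mu_iE_N$ $(1\le i\le N-1)$ behind it. A train is therefore a Lax shock profile if $N=2$, and an overcompressive one if $N\ge3$.
\end{enumerate}

\subsection*{Method.}
We follow the antiderivative method of Matsumura--Nishihara \cite{MN} and Goodman \cite{Go}, and we divide each integrated perturbation by the corresponding concentration. The quotient $X_i$ is, up to sign, the displacement of species $i$. In such variables the Coulomb energy of one positive and one negative species is convex, which underlies the Wasserstein estimates of Di Francesco and Wunsch \cite{DW}. Convexity fails when there are several cations, because they repel each other. Our key observation is that, along a train, the electrostatic quadratic form equals
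\[
\frac1\eps\Big(\sum_{i\ge1}z_i\bc_i(X_i-X_0)\Big)^2-\bE'\sum_{i\ge1}z_i\bc_i(X_i-X_0)^2\,.
\]
It is nonnegative by \eqref{mono}, but it does not see rigid displacements. Those are controlled by the counter-ion, the only species that flows through the train: with an exponential weight, as in Sattinger \cite{Sa}, this flow damps $X_0$. A Poincar\'e inequality then passes the control to the other species. As in \cite{GLS}, we close the nonlinear argument by pairing decay in the weighted norm with a bound in an unweighted one. Here the latter comes from a maximum principle.

\subsection*{Earlier work and open questions.}
Without diffusion, isotachophoresis is described by a hyperbolic system, which was analysed by Zhukov and Yudovich \cite{ZY}. The closest work to ours is that of Fife, Palusinski and Su \cite{FPS}. They developed an existence and uniqueness theory for the travelling front of \eqref{model} in a prototype case with three species, and showed that it depends regularly on $\eps$ down to $\eps=0$. Proposition~\ref{prop:train} extends existence and uniqueness to any number of analytes with prescribed masses. We know of no earlier proof of stability, even for $N=2$. The general theory of large viscous shocks, see \cite{HZ}, assumes a spectral condition, which has to be verified for each system and is usually checked numerically. We do not use that theory.

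Stability cannot be taken for granted under an applied current: in some weak electrolytes, even the uniform state is unstable \cite{GB}. Theorem~\ref{thm:main} is a result on small perturbations, in one dimension, for strong electrolytes with one counter-ion. We leave open the convergence to a train from arbitrary data, the case of several counter-ions, and stability under transverse perturbations.

\section{The shape of the train}\label{sec:shape}

From now on we work in the frame $y=x-st$. With $b_i=z_iE-sa_i$, the equations become
\begin{equation}\label{frame}
a_i\partial_tc_i=(c_i'-b_ic_i)'\,,\qquad \eps E'=\sum_{i=0}^Nz_ic_i\,,\qquad \eps\partial_tE-\sum_{i=0}^ND_iz_i(c_i'-b_ic_i)=I\,.
\end{equation}
For $i\ge1$ we have $b_i=z_i(E-E_i)$. We omit the bars until Section~\ref{sec:reform}.

\subsection{Reduction to a scalar equation}

Along a train, $c_i'-b_ic_i$ is a constant $J_i$. Each cation vanishes at one end of the line, so $J_i=0$ for $i\ge1$. The last equation in \eqref{frame} then gives $J_0=J:=I/\mu_0$. Let $\psi$ be a primitive of $E$. Integrating, we find $h\in\R^N$ such that
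\begin{equation}\label{ansatz}
\begin{aligned}
c_i(y)&=\exp\big(z_i(\psi(y)-E_iy+h_i)\big)\qquad(1\le i\le N)\,,\\
c_0(y)&=n[\psi](y):=J\int_0^\infty\exp\big(-sa_0r-\zeta(\psi(y)-\psi(y-r))\big)\,\rd r\,.
\end{aligned}
\end{equation}
Write $p[\psi]=\sum_{i\ge1}z_ic_i$ and $\psi_*(y)=\min_{i\ge1}(E_iy-h_i)$. By \eqref{limits} and Poisson's equation,
\begin{equation}\label{scalar}
\cN_h[\psi]:=-\eps\psi''+p[\psi]-\zeta n[\psi]=0\,,\qquad \psi-\psi_*\ \text{is bounded}\,.
\end{equation}
Whenever $\psi-\psi_*$ is bounded, $p[\psi]$ and $n[\psi]$ lie between two positive constants. Setting $\beta_k=\zeta E_k+sa_0$, we also have $\zeta J/\beta_k=Q_k$. Hence $Q_N\le\zeta n[\psi]\le Q_1$ if $E_1\le\psi'\le E_N$.

We shall use an elementary fact: if $f\in C^2(\R)$ is bounded above, there are points $y_j$ with $f(y_j)\to\sup f$ and $\limsup f''(y_j)\le0$. We call $(y_j)$ a maximizing sequence.

\begin{lemma}[Comparison]\label{lem:comp}
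Let $\psi,\tilde\psi\in C^2(\R)$, with $\psi-\psi_*$ bounded and $\tilde\psi-\psi_*$ bounded below. If $\cN_h[\psi]\le0\le\cN_h[\tilde\psi]$, then $\psi\le\tilde\psi$.
\end{lemma}

\begin{proof}
Suppose that $f=\psi-\tilde\psi$ has supremum $M>0$, and take a maximizing sequence. By \eqref{ansatz}, $n[\tilde\psi]\ge e^{-\zeta(M-f)}n[\psi]$, so $n[\tilde\psi]\ge n[\psi]-o(1)$ at $y_j$. Also, $p[\psi]-p[\tilde\psi]\ge\kappa$ at $y_j$ for some $\kappa>0$ and all large $j$. Therefore $\cN_h[\psi]-\cN_h[\tilde\psi]\ge\kappa-o(1)$ at $y_j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exist}
For each $h\in\R^N$, problem \eqref{scalar} has a unique solution $\psi_h$. It is smooth, $E_1\le\psi_h'\le E_N$, and
\begin{equation}\label{lip}
\min_i(\tilde h_i-h_i)\le\psi_h-\psi_{\tilde h}\le\max_i(\tilde h_i-h_i)\,.
\end{equation}
The functions $\psi_h-\psi_*$, $E=\psi_h'$, $c_i$, and all derivatives of $E$ and $c_i$, are bounded uniformly in $h$.
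\end{lemma}

\begin{proof}
Let $\psi^d$ be a mollification of the concave function $\psi_*$ at scale $d$. Its slope lies in $[E_1,E_N]$, and
\[
|\psi^d-\psi_*|\le Cd\,,\qquad 0\le-(\psi^d)''\le C/d\,.
\]
Fix $d$ with $\eps C/d\le Q_N/2$. For $A$ large, independently of $h$, we get $\cN_h[\psi^d-A]\le0\le\cN_h[\psi^d+A]$. For $\Lambda$ large, the map
\[
\varphi\mapsto(\Lambda-\eps\partial_y^2)^{-1}\Big(\Lambda\varphi+\eps(\psi^d)''-p[\psi^d+\varphi]+\zeta n[\psi^d+\varphi]\Big)
\]
preserves order on $\{|\varphi|\le A\}$. Indeed, $p$ is Lipschitz there, and $\psi\le\tilde\psi$ implies $n[\tilde\psi]\ge n[\psi](1-\zeta(\tilde\psi-\psi))$. The iterates of $-A$ increase and stay below $A$. By dominated convergence their limit gives a solution $\psi$ of \eqref{scalar}. If $\eps>0$, it is smooth by bootstrapping. If $\eps=0$, the equation reads
\[
e^{\zeta\psi(y)}p[\psi](y)=\zeta J\int_{-\infty}^ye^{\zeta\psi(x)-sa_0(y-x)}\,\rd x\,.
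\]
The left side is a smooth function of $(y,\psi(y))$ with positive derivative in the second variable, so bootstrapping again gives smoothness.

Uniqueness follows from Lemma~\ref{lem:comp}. So does \eqref{lip}, because $\psi_h-\max_i(\tilde h_i-h_i)$ is a subsolution for $\tilde h$. Uniqueness also gives
\begin{equation}\label{sym}
\psi_h(\cdot+\tau)=\psi_{h-\tau(E_1,\dots,E_N)}\,,\qquad \psi_h-\tau=\psi_{h+\tau(1,\dots,1)}\,.
\end{equation}
The first identity and \eqref{lip} yield $E_1\le\psi_h'\le E_N$. Higher derivatives are bounded by induction, using $c_i'=b_ic_i+J_i$ and $\eps E'=\sum z_ic_i$. When $\eps=0$, we use instead the relation $\sum z_ic_i'=0$, which expresses $E$ as a smooth function of $c$.
\end{proof}

\begin{lemma}\label{lem:decay}
The solution $\psi_h$ defines a train through \eqref{ansatz}. There are $\nu,C>0$, locally uniform in $h$, such that $E$ and $c$ approach the limits \eqref{limits}, and $E'$ and $c'$ approach zero, with errors at most $Ce^{-\nu|y|}$.
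\end{lemma}

\begin{proof}
Let $H_1=[0,\infty)$ and $H_N=(-\infty,0]$, and fix $k\in\{1,N\}$. The affine function
\[
\psi^{(k)}(y)=E_ky-h_k+z_k^{-1}\log(Q_k/z_k)
\]
satisfies $p[\psi^{(k)}]\ge Q_k=\zeta n[\psi^{(k)}]$. Hence $w=\psi^{(k)}-\psi_h\ge0$ by Lemma~\ref{lem:comp}. The function $w$ is Lipschitz on $\R$ and bounded on $H_k$. On $H_k$ we therefore have, for some $\kappa,\lambda>0$,
\begin{align*}
p[\psi_h]&\le Q_ke^{-z_kw}+Ce^{-\lambda|y|}\le Q_k-\kappa w+Ce^{-\lambda|y|}\,,\\
\zeta n[\psi_h]&\ge Q_k-\zeta^2J\int_0^\infty e^{-\beta_kr}\big(w(y-r)-w(y)\big)\,\rd r\,,
\end{align*}
where the second line uses $e^{-x}\ge1-x$. Since $\eps w''=\zeta n-p$, it follows that
\[
\mathcal Lw:=-\eps w''+\kappa w-\zeta^2J\int_0^\infty e^{-\beta_kr}\big(w(y-r)-w(y)\big)\,\rd r\le Ce^{-\lambda|y|}\quad\text{on }H_k\,.
\]
Let $\Theta=e^{-\nu_1y}$ if $k=1$, and $\Theta=e^{\nu_1y}$ if $k=N$. For small $\nu_1\in(0,\lambda)$ we have $\mathcal L\Theta\ge\kappa\Theta/2$. For $A$ large, $f=w-A\Theta$ then satisfies $f\le0$ outside $H_k$ and $\mathcal Lf\le0$ on $H_k$. If $M=\sup f$ were positive, we would have $\mathcal Lf\ge\kappa M-o(1)$ along a maximizing sequence, which is impossible. So $0\le w\le Ae^{-\nu_1|y|}$ on $H_k$.

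All derivatives of $w$ are bounded, so $w'$ and $w''$ decay exponentially on $H_k$ by interpolation. The remaining statements follow from \eqref{ansatz}, from $\zeta c_0=p-\eps E'$, and from $c_i'=b_ic_i+J_i$.
\end{proof}

\subsection{Monotonicity of the electric field}

\begin{lemma}\label{lem:mono}
Every train satisfies \eqref{mono}.
\end{lemma}

\begin{proof}
Write $n=c_0$ and
\[
q=-E'\,,\qquad f=(\log p)'\,,\qquad g=(\log n)'\,,\qquad R=\log\frac{p}{\zeta n}\,.
\]
Then $R'=f-g$, and $R,f,g$ tend to zero at $\pm\infty$. We extend them by zero at these two points. Introduce the probability weights $\pi_i=z_ic_i/p$ for $i\ge1$. We have $f=\sum\pi_ib_i$ and $g=J/n-\zeta E-sa_0$, whence
\begin{equation}\label{fg}
f'=\mathrm{Var}-\langle z\rangle q\,,\qquad g'=\zeta q-\frac Jn\,g\,,
\end{equation}
with $\mathrm{Var}=\sum\pi_i(b_i-f)^2\ge0$ and $\langle z\rangle=\sum\pi_iz_i>0$. We first show that $q\ge0$ and $g\ge0$.

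Suppose that $\eps>0$, so that $\{q<0\}=\{R>0\}$. Let $(y_1,y_2)$ be a connected component of this set, possibly unbounded. There $f$ is strictly increasing by \eqref{fg}. Since $R$ vanishes at both endpoints,
\begin{equation}\label{chain}
g(y_1)\le f(y_1)<f(y_2)\le g(y_2)\,.
\end{equation}
We claim that $g\ge0$ on the compact subset $Z=\{q\ge0\}\cup\{\pm\infty\}$ of $[-\infty,\infty]$. Otherwise $g|_Z$ has a negative minimum at a finite point $y_2$, and $g'(y_2)>0$ by \eqref{fg}. The points slightly to the left of $y_2$ have smaller values of $g$, so they are not in $Z$. Thus $y_2$ is the right endpoint of a component $(y_1,y_2)$. As $y_1\in Z$, \eqref{chain} contradicts minimality. This proves the claim.

Now consider any component. By the claim and \eqref{chain}, $f(y_1)\ge0$, so $f>0$ on $(y_1,y_2)$. The function $R$ has a maximum in this interval, at which $g=f>0$. By \eqref{fg}, $R''=f'-g'>0$ at that point, which is absurd. Hence there is no component, and $q\ge0$ and $g\ge0$ on $\R$.

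Suppose that $\eps=0$. Then $f=g$, and \eqref{fg} gives
\[
(\zeta+\langle z\rangle)\,q=\mathrm{Var}+\frac Jn\,g\,,\qquad (\zeta+\langle z\rangle)\,g'=\zeta\,\mathrm{Var}-\langle z\rangle\frac Jn\,g\,.
\]
The second identity excludes a negative minimum of $g$, so $g\ge0$. The first then gives $q\ge0$.

It remains to show that the inequalities are strict. In both cases $R\le0$. If $q$ vanishes at some point, then $R$ attains its maximum $0$ there, so that $f=g$ and $f'\le g'$. By \eqref{fg}, this forces $\mathrm{Var}=0$ and $g=0$. Then all $b_i$ with $i\ge1$ vanish, which is impossible since $E_1\ne E_N$. Therefore $q>0$. Finally, at a zero of $g$ we would have $g'=\zeta q>0$, contradicting $g\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:train}]
By \eqref{sym}, every train is a translate of one with $h_1=h_N=0$. If $N=2$ there is nothing more to prove. Otherwise, consider
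\[
m:(h_2,\dots,h_{N-1})\mapsto\Big(\int_\R c_i^h\,\rd y\Big)_{1<i<N}\,,
\]
where $c^h$ is the train defined by $\psi_h$. We show that $m$ is a homeomorphism from $\R^{N-2}$ onto $(0,\infty)^{N-2}$. It is continuous, since \eqref{ansatz} and \eqref{lip} give
\begin{equation}\label{ratio}
\big|\log(c_i^{\tilde h}/c_i^h)\big|\le2|z_i|\max_j|\tilde h_j-h_j|\qquad(0\le i\le N)\,.
\end{equation}

Suppose that $m(h)=m(\tilde h)$ and that $M=\max_j(\tilde h_j-h_j)$ is positive. The maximum is attained at an analyte $i$, and \eqref{lip} gives $c_i^h\le c_i^{\tilde h}$. The masses are equal, so these two functions coincide, and $\psi_h=\psi_{\tilde h}+M$. Then $c_1^h=e^{z_1M}c_1^{\tilde h}$, contradicting \eqref{limits}. Exchanging $h$ and $\tilde h$, we see that $m$ is injective.

To see that $m$ is proper, recall that $|\psi_h-\psi_*|\le C$ uniformly in $h$, and note that $\psi_*\le\min(E_1y,E_Ny)$. This gives $m_i\le Ce^{z_ih_i}$, so $m_i\to0$ if $h_i\to-\infty$. If $h_i\to+\infty$, the interval where $E_iy-h_i<\min(E_1y,E_Ny)$ has length tending to infinity. At each of its points, the minimum defining $\psi_*$ is attained by an analyte, whose concentration is therefore bounded below. Hence $\sum m_j\to\infty$.

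The image of $m$ is thus closed in $(0,\infty)^{N-2}$. By invariance of domain, $m$ is an open map. So it is onto, with continuous inverse. Lemma~\ref{lem:mono} completes the proof.
\end{proof}

\subsection{Conserved masses and integrated variables}\label{sec:reform}

Let $(\bc,\bE)$ be a train, and assume throughout that $0<\eta<\nu$. Consider admissible data such that $u=c-\bc$ satisfies, at $t=0$,
\begin{equation}\label{zeromass}
\|u\|_\eta<\infty\,,\qquad \int_\R u_i\,\rd y=0\quad\text{for }1\le i\le N-1\,.
\end{equation}
General data are reduced to this case at the end of Section~\ref{sec:relax}. Set $v=E-\bE$ and $U_i(0,y)=-\int_y^\infty u_i(0,x)\,\rd x$. We claim that
\begin{equation}\label{hardy0}
\|U(0)\|_\eta\le C\|u(0)\|_\eta\,.
\end{equation}
This follows from Hardy's inequality
\[
\int_{y_0}^\infty\Big|\int_y^\infty f\Big|^2e^{by}\,\rd y\le\frac4{b^2}\int_{y_0}^\infty f^2e^{by}\,\rd y\qquad(b>0,\ y_0\ge-\infty)\,.
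\]
Indeed, by \eqref{ansatz}, the weights $\omega/\bc_0$ and $\omega/\bc_N$ are comparable on $\R$ to sums of increasing exponentials. For $1\le i\le N-1$, the weight $\omega/\bc_i$ is comparable on each half-line to an exponential that grows with $|y|$. On $y\le0$ we then use the reflected inequality, since $U_i=\int_{-\infty}^yu_i$ by \eqref{zeromass}.

For $t>0$ we define $U$ by integrating the perturbation of the flux in time. Then $U'=u$, and \eqref{frame} is equivalent to
\begin{equation}\label{Ueq}
a_i\partial_tU_i=U_i''-\bb_iU_i'-z_i\bc_iv-z_ivU_i'\,,\qquad \sum_{i=0}^Nz_iU_i=\eps v\,.
\end{equation}
The last relation holds at $t=0$ by admissibility. It persists because the last equation in \eqref{frame} reads
\begin{equation}\label{veq}
\eps\partial_tv+\sigma(c)\,v=\sum_{i=0}^ND_iz_i(u_i'-\bb_iu_i)\,,\qquad\sigma(c)=\sum_{i=0}^ND_iz_i^2c_i\,.
\end{equation}

We now introduce
\[
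X_i=U_i/\bc_i\,,\qquad \rho_i=z_i\bc_i\,,\qquad \ell_i=\bc_i'/\bc_i=\bb_i+J_i/\bc_i\,.
\]
Since $\bc_i\ell_i'=\rho_i\bE'-J_i\ell_i$, we have
\[
U_i''-\bb_iU_i'=\bc_i(X_i'+\ell_iX_i)'+J_i(X_i'+\ell_iX_i)=(\bc_iX_i')'+J_iX_i'+\rho_i\bE'X_i\,.
\]
The problem therefore becomes
\begin{subequations}\label{Xsys}
\begin{align}
&a_i\bc_i\partial_tX_i=(\bc_iX_i')'+J_iX_i'-\rho_i(v-\bE'X_i)-\rho_iv(X_i'+\ell_iX_i)\,,\label{Xeq}\\
&\sum_{i=0}^N\rho_i=\eps\bE'\,,\qquad\sum_{i=0}^N\rho_iX_i=\eps v\,.\label{Xcon}
\end{align}
\end{subequations}
Recall that $J_0=J>0$ and that $J_i=0$ for the cations.

\section{Weighted energy estimates}\label{sec:energy}

We write $|X|_\eta^2=\sum_{i=0}^N\int\bc_iX_i^2\,\omega\,\rd y$, so that $|X|_\eta=\|U\|_\eta$. With $Y_i=X_i-X_0$, define
\begin{equation}\label{Q}
\cQ=|\bE'|\sum_{i=1}^N\rho_iY_i^2+\frac1\eps\Big(\sum_{i=1}^N\rho_iY_i\Big)^2\ge0\,.
\end{equation}
If $\eps=0$, the last term is omitted and $X$ is required to satisfy $\sum_{i\ge1}\rho_iY_i=0$, as it does by \eqref{Xcon}. In both cases,
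\begin{equation}\label{Qlow}
\Big(\sum_{i=1}^N\rho_iY_i\Big)^2\le\eps\cQ\,.
\end{equation}
In this section and the next, constants can be chosen uniformly for all trains whose parameter $h$ is close to a given one. This follows from Lemmas~\ref{lem:exist} and \ref{lem:decay}, and from the continuity of $\bE'$ with respect to $h$, which is obtained from \eqref{lip} by interpolation.

\subsection{A Poincar\'e inequality anchored at the counter-ion}

\begin{proposition}\label{prop:poincare}
There are $\eta_1,C_P>0$ such that, for $0<\eta\le\eta_1$ and all $X$ with $|X|_\eta+|X'|_\eta<\infty$,
\begin{equation}\label{poincare}
|X|_\eta^2\le C_P\Big(|X'|_\eta^2+\int_\R\cQ\,\omega\,\rd y+\int_\R X_0^2\,\omega\,\rd y\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
We start from the pointwise bound
\begin{equation}\label{pointwise}
\sum_{i=0}^N\bc_iX_i^2\le C_1\Big(\cQ+X_0^2+\sum_{i=1}^N\bc_i\ell_i^2X_i^2\Big)\,.
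\end{equation}
To prove it, take $L$ large. For $y\ge L$ and $i\ge2$, $|\ell_i|=z_i|\bE-E_i|$ is bounded below, which controls $\bc_iX_i^2$. In the same region $\rho_1$ is bounded below, and
\[
\rho_1Y_1=\sum_{i\ge1}\rho_iY_i-\sum_{i\ge2}\rho_iY_i\,.
\]
Together with \eqref{Qlow}, this controls $X_1^2$. The region $y\le-L$ is treated in the same way, exchanging the species $1$ and $N$. On $[-L,L]$, $|\bE'|$ is bounded below by \eqref{mono}, so the first term in \eqref{Q} suffices.

Next, let $i\ge1$. Using $\ell_i'=-z_i|\bE'|$ and $\int(\ell_i\bc_iX_i^2\omega)'=0$, we get
\begin{align*}
\int\bc_i\ell_i^2X_i^2\omega
&=\int\Big(|\bE'|\rho_iX_i^2-\eta\bc_i\ell_iX_i^2-2\bc_i\ell_iX_iX_i'\Big)\omega\\
&\le\int|\bE'|\rho_iX_i^2\omega+\frac12\int\bc_i\ell_i^2X_i^2\omega+\eta^2\int\bc_iX_i^2\omega+4\int\bc_i(X_i')^2\omega\,.
\end{align*}
Since $|\bE'|\sum_{i\ge1}\rho_iX_i^2\le2\cQ+CX_0^2$, summation gives
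\[
\sum_{i=1}^N\int\bc_i\ell_i^2X_i^2\omega\le4\int\cQ\,\omega+C\int X_0^2\omega+2\eta^2|X|_\eta^2+8|X'|_\eta^2\,.
\]
We insert this into the integral of \eqref{pointwise} against $\omega$, and take $\eta_1$ such that $4C_1\eta_1^2\le1$.
\end{proof}

\subsection{Decay of the energy}

The energy is
\[
\mathcal E(t)=\frac12\sum_{i=0}^Na_i\int_\R\bc_iX_i^2\,\omega\,\rd y\,.
\]
The regularity needed to differentiate it is provided by Lemma~\ref{lem:local} below.

\begin{proposition}\label{prop:diss}
Solutions of \eqref{Xsys} satisfy
\begin{equation}\label{diss}
\frac{\rd\mathcal E}{\rd t}=-|X'|_\eta^2-\int\cQ\,\omega-\frac{\eta J}2\int X_0^2\omega-\eta\sum_{i=0}^N\int\bc_iX_iX_i'\omega-\sum_{i=0}^N\int\rho_iv(X_i'+\ell_iX_i)X_i\omega\,.
\end{equation}
For each sufficiently small $\eta>0$ there are $v_*,\gamma>0$ such that, as long as $\|v\|_\infty\le v_*$,
\begin{equation}\label{Edecay}
\|U(t)\|_\eta\le Ce^{-\gamma t}\|U(0)\|_\eta\,.
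\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{Xeq} by $X_i\omega$, sum over $i$, and integrate by parts. Identity \eqref{diss} follows once we know that
\begin{equation}\label{key}
\sum_{i=0}^N\rho_iX_i(v-\bE'X_i)=\cQ\,.
\end{equation}
By \eqref{Xcon}, $\sum_{i\ge1}\rho_iY_i=\eps(v-\bE'X_0)$. Substituting $X_i=Y_i+X_0$, the left side of \eqref{key} equals
\[
\eps v^2-\bE'\sum_{i\ge1}\rho_iY_i^2-2\eps\bE'X_0(v-\bE'X_0)-\eps(\bE'X_0)^2
=\eps(v-\bE'X_0)^2-\bE'\sum_{i\ge1}\rho_iY_i^2\,.
\]
This is $\cQ$, because $\bE'<0$.

If $\|v\|_\infty\le1$, Young's inequality bounds the last two terms in \eqref{diss} by
\[
\tfrac12|X'|_\eta^2+(\eta^2+C_2\|v\|_\infty)|X|_\eta^2\,.
\]
For $\eta\le\min(\eta_1,1/J)$, Proposition~\ref{prop:poincare} then gives
\[
\frac{\rd\mathcal E}{\rd t}\le-\Big(\frac{\eta J}{2C_P}-\eta^2-C_2\|v\|_\infty\Big)|X|_\eta^2\,.
\]
Take in addition $\eta\le J/(8C_P)$ and $v_*=\min(1,\eta J/(8C_PC_2))$. We obtain $\frac{\rd}{\rd t}\mathcal E\le-2\gamma\mathcal E$ with $\gamma=\eta J\min_iD_i/(4C_P)$.
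\end{proof}

\section{Exponential convergence to the train}\label{sec:relax}

Fix $\eta<\nu$ as in Proposition~\ref{prop:diss}. Constants may now depend on $\eta$. We set
\[
S(t)=\|u(t)\|_{C^2}+\|v(t)\|_\infty\,,\qquad W_i=(a_i\omega/\bc_i)^{1/2}U_i\,,
\]
so that $\|W\|_{L^2}^2=2\mathcal E$. The following consequence of linear parabolic theory is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
There is $\delta_1>0$ such that, if $S(t_0)\le\delta_1$ and $c(t_0)\ge0$, then \eqref{Ueq} has a unique solution on $[t_0,t_0+2]$ with $U-U(t_0)$ in the parabolic H\"older space $C^{5/2,5/4}$. It has the following properties.
\begin{enumerate}[\rm(i)]
\item On $[t_0,t_0+2]$, we have $c\ge0$ and $\|u\|_{C^1}+\|v\|_\infty\le CS(t_0)$.
\item On $[t_0+1,t_0+2]$, each $y$-derivative of $u$ and $v$ is bounded by a constant depending only on its order.
\item If $W(t_0)\in L^2$, then $W\in C_tL^2\cap L^2_tH^1$ and $\partial_tW\in L^2_tH^{-1}$. If, moreover, the bounds in {\rm(ii)} hold on $[t-1,t]$, then $\|W(t)\|_{H^4}\le C\|W(t-1)\|_{L^2}$.
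\end{enumerate}
\end{lemma}

We decrease $\delta_1$ so that (i) implies $\|v\|_\infty\le v_*$ and $\sigma(c)\ge\frac12\inf\sigma(\bc)>0$. The proof of the theorem has three steps. In the first two we assume \eqref{zeromass}, so that the limit train is $(\bc,\bE)$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:main} -- Step 1: decay near the train]
Assume \eqref{small} and \eqref{zeromass}, with $\delta\le\delta_1$. We shall prove by induction that $S(j)\le\delta_1$ for every integer $j\ge0$, if $\delta$ is small enough. Suppose that this holds for $j=0,\dots,k$, and let $T=k+2$. All constants below are independent of $k$ and $\delta$.

By Lemma~\ref{lem:local}, the solution exists on $[0,T]$, it satisfies $\|v\|_\infty\le v_*$ there, and the bounds (ii) hold on $[1,T]$. Also,
\begin{equation}\label{early}
\|u(t)\|_{C^1}+\|v(t)\|_\infty\le C\delta\qquad\text{for }0\le t\le2\,.
\end{equation}
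Combining \eqref{hardy0}, \eqref{Edecay} and Lemma~\ref{lem:local}(iii), we obtain $\|W(t)\|_{H^4}\le C\delta e^{-\gamma t}$ for $2\le t\le T$. All derivatives of $\log(\omega/\bc_i)$ are bounded. Hence, for these times,
\begin{equation}\label{weighted}
\|u\|_\eta\le C\delta e^{-\gamma t}\,,\qquad
\sum_{j=0}^3|\partial_y^jU_i|\le C\delta e^{-\gamma t}\Big(\frac{\bc_i}\omega\Big)^{1/2},\qquad
|v|\le C\delta e^{-\gamma t}\omega^{-1/2}\,.
\end{equation}
The bound on $v$ comes from \eqref{Ueq} if $\eps>0$, and from \eqref{veq} if $\eps=0$. For $1\le i\le N-1$, the ratio $\bc_i/\omega$ is bounded on $\R$, since $\eta<\nu$. Therefore
\begin{equation}\label{minor}
\|u_i(t)\|_{C^2}\le C\delta e^{-\gamma t}\qquad\text{for }1\le i\le N-1\,,\quad 2\le t\le T\,.
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2: uniform bounds behind the train]
We claim that
\begin{equation}\label{sup}
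\|u(t)\|_\infty\le C\delta\qquad\text{for }0\le t\le T\,.
\end{equation}
By \eqref{early} and \eqref{minor}, only $u_0$ and $u_N$ remain to be bounded, on $[2,T]$.

Suppose that $\eps>0$. Differentiating \eqref{Ueq}, we find
\[
a_i\partial_tu_i=u_i''-b_iu_i'-z_ic_iv'-z_i\bE'u_i-z_i\bc_i'v\,,\qquad \eps v'=\sum_{j=0}^Nz_ju_j\,.
\]
The functions $P_N=z_Nu_N$ and $P_0=\zeta u_0$ thus solve
\begin{align*}
a_N\partial_tP_N&=P_N''-b_NP_N'+\eps^{-1}z_N^2c_N\,(P_0-P_N)+\mathcal R_N\,,\\
a_0\partial_tP_0&=P_0''-b_0P_0'+\eps^{-1}\zeta^2c_0\,(P_N-P_0)+\mathcal R_0\,,
\end{align*}
where, by Lemma~\ref{lem:decay}, \eqref{weighted} and \eqref{minor},
\[
|\mathcal R_i|\le Ce^{-\nu|y|}\big(|u_i|+|v|\big)+C\sum_{j=1}^{N-1}|u_j|\le C\delta e^{-\gamma t}\,.
\]
This system has bounded coefficients and is cooperative, because $c\ge0$. Its coupling terms vanish when $P_0=P_N$. The comparison principle for bounded solutions of cooperative systems \cite{PW} gives
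\[
\max_{i=0,N}\|P_i(t)\|_\infty\le\max_{i=0,N}\|P_i(2)\|_\infty+C\delta\int_2^te^{-\gamma\tau}\,\rd\tau\le C\delta\,.
\]

Suppose that $\eps=0$. We use the perturbation $K=\sum_{i=0}^Na_iu_i$ of Kohlrausch's regulating function. Summing the equations for the $u_i$, and using $\sum z_iu_i=\sum z_ic_i=0$, we get
\[
\partial_tK=\Big(\sum_{i=0}^Nu_i\Big)''+sK'\,.
\]
The relations $\sum z_iu_i=0$ and $\sum a_iu_i=K$ express $u_0$ and $u_N$ as linear combinations of $K,u_1,\dots,u_{N-1}$ with constant coefficients. In particular, for some constants $\lambda_i$,
\[
\partial_tK=D_*K''+sK'+\sum_{i=1}^{N-1}\lambda_iu_i''\,,\qquad D_*=\frac{z_N+\zeta}{z_Na_0+\zeta a_N}>0\,.
\]
The maximum principle, \eqref{early} and \eqref{minor} give $\|K(t)\|_\infty\le C\delta$. This proves \eqref{sup} in both cases.

Interpolating between \eqref{sup} and the $C^4$ bound in Lemma~\ref{lem:local}(ii), we obtain $\|u(t)\|_{C^2}\le C\sqrt\delta$ on $[1,T]$. Since $\sigma(c)$ is bounded below, \eqref{veq} and \eqref{early} yield $\|v(t)\|_\infty\le C\sqrt\delta$ on $[0,T]$. Hence $S(k+1)\le C\sqrt\delta\le\delta_1$ for small $\delta$, which closes the induction. The solution is global, and \eqref{stab} and \eqref{conv} hold with $C\sqrt\delta$ in place of $\theta$.
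\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3: choice of the limit train]
We now assume \eqref{small} only. For $1\le i\le N-1$, the function $\bc_i/\omega$ is integrable. By the Cauchy--Schwarz inequality, $\int|c_i^\init-\bc_i|\le C\delta$. Proposition~\ref{prop:train} provides a train whose analytes have the same masses as those of $c^\init$, and it is unique up to translation. Translating it by $\tau$ to the right changes $\int(c_1^\init-c_1^\infty)$ by $\tau Q_1/z_1$. So exactly one translate satisfies \eqref{masses}.

Since $m$ is a homeomorphism, \eqref{sym}, \eqref{ratio} and Lemma~\ref{lem:decay} show that the parameter $h^\infty$ of this train can be chosen to converge to that of $\bc$ as $\delta\to0$, uniformly over the data satisfying \eqref{small}. By \eqref{lip}, \eqref{ratio} and interpolation,
\[
\|c^\infty-\bc\|_{C^2}+\|E^\infty-\bE\|_\infty\to0\,.
\]
Moreover, $(c_i^\infty-\bc_i)^2/\bc_i$ is bounded by $C$ for $y\le0$, and by $Ce^{-\nu y}$ for $y\ge0$. Dominated convergence gives $\|c^\infty-\bc\|_\eta\to0$. By \eqref{ratio}, the norms \eqref{norm} attached to $\bc$ and to $c^\infty$ are uniformly equivalent.

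The data therefore satisfy \eqref{small} and \eqref{zeromass} relative to $(c^\infty,E^\infty)$, with a constant $\delta'$ that tends to zero with $\delta$. The constants in Steps 1 and 2 are uniform for trains close to $\bc$. Applying these steps to $(c^\infty,E^\infty)$ completes the proof.
\end{proof}

\appendix

\section{Local theory and weighted smoothing}\label{app}

We use two classical facts about linear systems $\partial_tw=Aw''+B_1w'+B_0w+f$ on $\R$, over a bounded time interval.
\begin{enumerate}[(a)]
\item Suppose that the eigenvalues of $A$ have real parts bounded below by a positive constant, and that the coefficients and $f$ belong to $C^{1/2,1/4}$. Then the Cauchy problem with zero data has a unique solution in $C^{5/2,5/4}$, with norm at most $C\|f\|_{C^{1/2,1/4}}$. The corresponding interior estimates also hold \cite[Chapter VII]{LSU}.
\item Suppose that $A$ is symmetric, uniformly positive and Lipschitz in $y$, that all coefficients are bounded, and that $f=0$. Then data in $L^2$ give a unique solution in $C_tL^2\cap L^2_tH^1$, and its time derivative is in $L^2_tH^{-1}$ \cite[Chapter 3]{LM}.
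\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $D=\operatorname{diag}(D_i)$, $\bb=\operatorname{diag}(\bb_i)$, $z=(z_0,\dots,z_N)$ and $V=U-U(t_0)$. Then $u=u(t_0)+V'$.

If $\eps>0$, we substitute $v=v(t_0)+z\cdot V/\eps$ in \eqref{Ueq}. This gives a semilinear system for $V$ with principal part $DV''$. Note that $\|v(t_0)\|_{C^1}\le CS(t_0)$ by Poisson's equation.

If $\eps=0$, we eliminate $v$ by \eqref{veq}. This gives a system with values in the hyperplane $z^\perp$:
\[
\partial_tV=\Pi(c)D(u'-\bb u)\,,\qquad \Pi(c)Y=Y-\frac{z\cdot Y}{\sigma(c)}\,(D_iz_ic_i)_{0\le i\le N}\,.
\]
The matrix $\Pi(\bc)$ is the orthogonal projection onto $z^\perp$ for the scalar product $\sum a_iY_i\tilde Y_i/\bc_i$, and $D$ is self-adjoint for this product. So the eigenvalues of $\Pi(\bc)D$ on $z^\perp$ lie in $[\min D_i,\max D_i]$. Its entries are bounded with all their derivatives, because $\sigma(\bc)$ is bounded below.

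In both cases, the linear part at the train satisfies (a). The remaining terms are a source of size $CS(t_0)$ in $C^{1/2,1/4}$, and terms that are at least quadratic in $V,V',V''$ and the data. For $\delta_1$ small, the contraction principle gives a solution with $\|V\|_{C^{5/2,5/4}}\le CS(t_0)$. The difference of two solutions solves a linear system of type (a), which gives uniqueness. Each $c_i$ solves a scalar Fokker--Planck equation with bounded drift, so it remains nonnegative. This proves (i). The system is quasilinear and remains uniformly parabolic along the solution. Differentiating it in $y$ and applying the interior estimates repeatedly gives (ii).

For (iii), set $\xi_i=z_i(D_i\bc_i)^{1/2}$, so that $|\xi|^2=\sigma(\bc)$. Equation \eqref{Ueq} becomes
\[
\partial_tW=DW''+B_1W'+B_0W-\omega^{1/2}v\,\xi\,,\qquad \xi\cdot W=\eps\,\omega^{1/2}v\,.
\]
Here $B_0$ and $B_1$ are diagonal and affine in $v$, with coefficients that are bounded with all their derivatives. We regard the function $v$ inside $B_0$ and $B_1$ as given.

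If $\eps>0$, the last term equals $-\xi(\xi\cdot W)/\eps$, and we have a system of type (b). If $\eps=0$, then $W\perp\xi$. Since $|\xi_0|$ is bounded below, the Gram--Schmidt process gives an orthonormal frame $O(y)$ of $\xi^\perp$ with bounded derivatives of all orders. Write $W=Ow$ and multiply the equation by $O^T$. The last term disappears, and $w$ solves a system of type (b) with $A=O^TDO$.

The system remains of type (b) after the unknown is multiplied by $e^{-M\sqrt{1+y^2}}$. The classical solution $W$ and its derivative grow at most exponentially, so $W$ belongs to this weighted energy class for large $M$. By uniqueness, it coincides with the solution in $C_tL^2\cap L^2_tH^1$ given by (b). Finally, on an interval $[t-1,t]$ where (ii) holds, all $y$-derivatives of the coefficients are bounded. The energy estimates for the first four derivatives, with cut-off functions in time, give $\|W(t)\|_{H^4}\le C\|W(t-1)\|_{L^2}$.
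\end{proof}

\end{document}
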